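\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathbf A}
\newcommand{\I}{\mathbf I}
\newcommand{\Q}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\title[Two-sided Ramanujan $3$-lifts]{A two-sided Heilmann--Lieb theorem and the Bilu--Linial problem for $3$-lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the two-sided Bilu--Linial problem with cube roots of unity in place of signs. For every finite connected graph with uniformly random labels, we prove that the expectation of $\det(x\I-\A_\sigma)\det(x\I+\A_\sigma)$ is positive whenever $x$ exceeds the spectral radius of the universal cover. The same argument gives $3$-lifts that meet the Ramanujan bound exactly, at both ends of the spectrum, for every cactus. It also gives them for graphs of large maximum degree $\Delta$ whose non-bridge edges have spectral radius at most $\frac14\sqrt{\Delta-1}$. Both existence statements are false for $2$-lifts. Existence for arbitrary graphs remains open.
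\end{abstract}
\maketitle

\section{Introduction}

\subsection{The two-sided problem}
Graphs are finite and simple unless we say otherwise. Let $\omega=e^{2\pi i/3}$. A \emph{labelling} of $G=(V,E)$ assigns $\sigma(v,w)\in\{1,\omega,\omega^2\}$ to each oriented edge, with $\sigma(w,v)=\overline{\sigma(v,w)}$. The Hermitian matrix $\A_\sigma$ has these entries on edges and zeros elsewhere. In a \emph{random labelling}, the edges receive independent uniform labels. We use $\norm{\cdot}$ for the Euclidean operator norm.

A labelling determines a $3$-lift on $V\times\mathbb Z_3$, in which $(v,j)$ is joined to $(w,j+k)$ when $\sigma(v,w)=\omega^k$. The new eigenvalues of this lift are those of $\A_\sigma$, each taken twice. For connected $G$, let $\rho(G)$ be the norm of the adjacency operator of the universal covering tree. If the maximum degree is at most $\Delta\ge3$, then $\rho(G)\le2\sqrt{\Delta-1}$.

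The conjecture of Bilu and Linial~\cite{BL06} asks for a $2$-lift of each $\Delta$-regular graph whose new eigenvalues have absolute value at most $2\sqrt{\Delta-1}$. Marcus, Spielman, and Srivastava~\cite{MSS15} obtained the bound at one end of the spectrum, which suffices for bipartite graphs. The two-sided statement is false. Xu~\cite{Xu26a} disproved it for $\Delta=3$, and Beiruty~\cite{Bei26} for every $\Delta\ge3$.

The obstruction has a simple form. For each $\Delta\ge3$, the bound already fails for a graph of maximum degree at most $\Delta$ whose only cycles are vertex-disjoint triangles \cite[Proposition~1 and Lemma~2]{Bei26}. We ask whether one more sheet repairs the conjecture.

\begin{question}\label{que:main}
Does every graph of maximum degree at most $\Delta\ge3$ have a labelling with $\norm{\A_\sigma}\le2\sqrt{\Delta-1}$?
\end{question}

\subsection{Main results}
The one-sided theory rests on the Heilmann--Lieb bound for the roots of the matching polynomial $\E\det(x\I-\A_\sigma)$. Our first theorem is a two-sided version, valid for every graph. Write $\A_\sigma[K]$ for the principal submatrix indexed by $K$.

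\begin{theorem}\label{thm:mean}
Let $G=(V,E)$ be connected, let $\sigma$ be a random labelling, and let $x>\rho(G)$. For all $K,L\subseteq V$,
\[
 \E\bigl[\det(x\I-\A_\sigma[K])\,\det(x\I+\A_\sigma[L])\bigr]>0 .
\]
In particular, $\E\det(x^2\I-\A_\sigma^2)$ has no real root outside $[-\rho(G),\rho(G)]$.
\end{theorem}

The case $L=\varnothing$ is the classical bound. The next two theorems answer Question~\ref{que:main} for two classes of graphs, with no error term. A \emph{cactus} is a graph in which no edge lies on two different cycles.

\begin{theorem}\label{thm:cactus}
Every connected cactus $G$ has a labelling with $\norm{\A_\sigma}\le\rho(G)$. Every finite or countably infinite cactus of maximum degree at most $\Delta\ge3$ has a labelling with $\norm{\A_\sigma}\le2\sqrt{\Delta-1}$.
\end{theorem}

\begin{theorem}\label{thm:sparse}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\ge14000$. Suppose that deleting all bridges of $G$ leaves a graph whose adjacency matrix has norm at most $\frac14\sqrt{\Delta-1}$. Then $G$ has a labelling with $\norm{\A_\sigma}<2\sqrt{\Delta-1}$.
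\end{theorem}

The graphs with disjoint triangles mentioned above belong to both classes, so three sheets are necessary in both theorems. In Theorem~\ref{thm:sparse}, the bridgeless components may be arbitrarily large, and their cycles may overlap in any way. Thus replacing the triangles by other graphs of bounded degree cannot produce a counterexample for $3$-lifts when $\Delta$ is large.

These results do not settle Question~\ref{que:main}. In particular, neither existence theorem applies to a finite $\Delta$-regular graph with $\Delta\ge3$. Section~\ref{sec:conc} identifies the missing estimate.

\subsection{Related work}
One-sided bounds for cyclic $3$-lifts are due to Liu, Peyerimhoff, and Vdovina~\cite{LPV} and to Chandrasekaran and Velingker~\cite{CV17}. Hall, Puder, and Sawin~\cite{HPS18} proved the one-sided bound for any number of sheets and raised the two-sided question. For signings of general graphs, Beiruty~\cite{Bei26} proved the two-sided bound $(1+\sqrt2)\sqrt{\Delta-1}$. Nonbipartite Ramanujan graphs exist in every degree~\cite{HMY} and can be constructed deterministically~\cite{OAI}, but those results do not prescribe a base graph.

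Our starting point is the determinant method of Jadbabaie, Saberi, and Sra~\cite{JSS26}. Xu~\cite{Xu26b} made it deterministic for bipartite graphs and asked for a way to control both spectral ends without bipartite symmetry. The product of two determinants, restricted to positive definite matrices, appears in~\cite{JSS26,Bei26}. Summation over self-avoiding paths goes back to Heilmann and Lieb~\cite{HL72} and Godsil~\cite{God81}.

We let the two determinants have different vertex sets. Their correlation then appears as a sum over cycles. We show that the loss from each cycle is covered by the gain that a self-avoiding path makes when it closes that same cycle.

\subsection{Organization}
Section~\ref{sec:lemmas} sets up the notation and states the auxiliary results. Section~\ref{sec:main} proves a general positivity statement and deduces the three theorems. The auxiliary results are proved in Section~\ref{sec:details}, and Section~\ref{sec:conc} returns to Question~\ref{que:main}.

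\section{Notation and lemmas for the analysis}\label{sec:lemmas}

Throughout, $\eps\in\{+1,-1\}$, and $1_{\mathcal E}$ is the indicator of a condition $\mathcal E$. If $X$ is a vertex, path, or cycle, then $K-X$ denotes $K$ with the vertices of $X$ removed. Cycles have length at least three and are oriented. Let $\mathcal C_v(K)$ be the set of cycles of $G[K]$ through $v$; each unoriented cycle occurs twice in this set. For a function $g$ on oriented edges and a walk $P$, let $g(P)$ be the product of $g$ along $P$. Empty products and empty determinants equal one, and the empty matrix counts as positive definite.

\subsection{Tree weights}
\begin{definition}
A \emph{weight system} on $G$ consists of positive numbers $x_v$, $\gamma_v$, and $g(v,w)$, indexed by vertices and oriented edges, such that
\begin{equation}\label{eq:weights}
 \frac1{g(v,w)}=\frac1{\gamma_w}+g(w,v),
 \qquad
 x_v\ge\frac1{\gamma_v}+\sum_{w\sim v}g(v,w).
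\end{equation}
\end{definition}

\begin{lemma}\label{lem:weights}
If $G$ is connected and $x>\rho(G)$, there is a weight system with $x_v=x$ for every $v$.
\end{lemma}

\subsection{The two-sided recurrence}
Fix a weight system. The following definition lists the properties used by our induction.

\begin{definition}[Admissible pairs]
Let $Z^+,Z^-$ be real functions on pairs of subsets of $V$, with $Z^-(K,L)=Z^+(L,K)$ and $Z^+(\varnothing,\varnothing)=1$. The pair is \emph{admissible} if there are nonnegative numbers $m_v^\eps$ and $\theta_v$ with
\begin{equation}\label{eq:theta}
 \theta_v\le m_v^\eps\bigl(\gamma_v^{-1}+m_v^{-\eps}\bigr)\qquad(\eps=\pm1)
\end{equation}
such that, for all $\eps$, $K$, $L$, and $v\in K$,
\begin{equation}\label{eq:rec}
\begin{aligned}
 Z^\eps(K,L)\ge{}&(x_v+m_v^\eps)Z^\eps(K-v,L)
   -1_{v\in L}\,\theta_v\,|Z^\eps(K-v,L-v)|\\
 &-\sum_{w\in K,\ w\sim v}Z^\eps(K-v-w,L)
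   -\sum_{C\in\mathcal C_v(K\cap L)}|Z^\eps(K-C,L-C)|.
\end{aligned}
\end{equation}
\end{definition}

The numbers $m_v^\eps$ and $\theta_v$ are zero except in the proof of Theorem~\ref{thm:sparse}. There they account for random diagonal terms of the following kind.

Let $(Y^+,Y^-)$ be a finitely supported random pair of real numbers, and put $m^\eps=-\E Y^\eps$ and $c=\Cov(Y^+,Y^-)$. We call the pair \emph{$\gamma$-balanced} if
\begin{equation}\label{eq:balanced}
 m^\eps\ge0,\qquad -c\le m^\eps(\gamma^{-1}+m^{-\eps})\qquad(\eps=\pm1).
\end{equation}
The second inequality is equivalent to $\E[Y^\eps(\gamma^{-1}-Y^{-\eps})]\le0$.

Let $\sigma$ be a random labelling. Let $(Y_v^+,Y_v^-)$, $v\in V$, be $\gamma_v$-balanced pairs that are independent of each other and of $\sigma$. Define
\begin{equation}\label{eq:Q}
 \Q_K^\eps=\diag(x_v-Y_v^\eps)_{v\in K}-\eps\A_\sigma[K],\qquad
 D_K^\eps=\det\Q_K^\eps,\qquad
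 \widehat D_K^\eps=1_{\Q_K^\eps\succ0}\,D_K^\eps .
\end{equation}

\begin{lemma}[Expected determinants]\label{lem:mean}
For every graph, the functions $Z^\eps(K,L)=\E[D_K^\eps D_L^{-\eps}]$ form an admissible pair.
\end{lemma}

\begin{lemma}[Restricted determinants]\label{lem:cactus}
If $G$ is a cactus and all $Y_v^\eps$ are zero, the functions $\widehat Z^\eps(K,L)=\E[\widehat D_K^\eps\widehat D_L^{-\eps}]$ form an admissible pair.
\end{lemma}

\subsection{Combining bridges at a vertex}
For Theorem~\ref{thm:sparse} we use the constants
\begin{equation}\label{eq:u}
 u=\frac1{\sqrt{\Delta-1}},\qquad \gamma=\frac u{1-u^2},
 \qquad\text{which satisfy}\qquad
 \frac1u=\frac1\gamma+u,\quad \frac2u=\frac1\gamma+\Delta u .
\end{equation}
Call a finite set $S\subseteq(0,3u]^2$ \emph{sufficient} if its convex hull contains a point with both coordinates at most $\gamma$.

\begin{lemma}[Bounded coupling]\label{lem:coupling}
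Let $\Delta\ge14000$, and let $S_1,\ldots,S_k$ be sufficient sets, with $0\le k\le\Delta$. There is a joint random choice of points $(R_i^+,R_i^-)\in S_i$ for which the sums
\[
 Y^\eps=\sum_{i=1}^k\left(\frac{R_i^\eps}{1+uR_i^\eps}-u\right)
\]
form a $\gamma$-balanced pair and always satisfy $Y^\eps\le1/(4u)$.
\end{lemma}

\section{The induction and the main theorems}\label{sec:main}

\subsection{Positivity of admissible pairs}
\begin{proposition}\label{prop:positive}
Every admissible pair has the following properties, for all $\eps$, $K$, and $L$.
\begin{enumerate}
\item[(a)] $Z^\eps(K,L)>0$.
\item[(b)] If $v\in K$, then $Z^\eps(K,L)\ge(\gamma_v^{-1}+1_{v\notin L}\,m_v^\eps)\,Z^\eps(K-v,L)$.
\item[(c)] If a cycle $C$ is contained in $K$ but not in $L$, then $Z^\eps(K-C,L)\le g(C)\,Z^\eps(K,L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the size $|K|+|L|$, for both values of $\eps$ together. Size zero is immediate. Let $N\ge1$, and assume (a)--(c) for all sizes less than $N$. Steps~1--3 derive an inequality for every pair $(K,L)$ of size at most $N$ and every $v\in K$. Step~4 uses this inequality to prove (c).

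\smallskip
\noindent\emph{Step 1: the diagonal terms.}
Every value of $Z^\eps$ on the right of~\eqref{eq:rec} is positive by induction. If $v\in L$, then (b), applied to $Z^{-\eps}(L,K-v)$, gives
\[
 Z^\eps(K-v,L)\ge(\gamma_v^{-1}+m_v^{-\eps})\,Z^\eps(K-v,L-v).
\]
By~\eqref{eq:theta}, it follows that $m_v^\eps Z^\eps(K-v,L)\ge\theta_vZ^\eps(K-v,L-v)$. Writing $Z=Z^\eps$, we therefore have in all cases
\begin{equation}\label{eq:rec2}
\begin{aligned}
 Z(K,L)\ge{}&(x_v+1_{v\notin L}\,m_v^\eps)Z(K-v,L)
 -\sum_{w\in K,\ w\sim v}Z(K-v-w,L)\\
 &-\sum_{C\in\mathcal C_v(K\cap L)}Z(K-C,L-C).
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 2: summation over paths.}
Let $\mathcal P$ be the set of self-avoiding paths $P=(v_0,\ldots,v_k)$ in $G[K]$ with $v_0=v$ and $k\ge0$. Write $P^-$ for $P$ without its last vertex, and $Pw$ for $P$ followed by $w$. Put
\[
 F(P)=Z(K-P,L),\qquad
 B(P)=\sum_{C\in\mathcal C_{v_k}((K-P^-)\cap L)}Z(K-P^--C,\,L-C),
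\]
and let $F(\varnothing)=Z(K,L)$. Apply~\eqref{eq:rec2} to $(K-P^-,L)$ at $v_k$. We keep the nonnegative term involving $m_{v_k}^\eps$ only when $k=0$. This gives
\[
 F(P^-)\ge\bigl(x_{v_k}+1_{k=0}1_{v\notin L}\,m_v^\eps\bigr)F(P)
 -\sum_{w:\,Pw\in\mathcal P}F(Pw)-B(P).
\]
Multiply by $g(P)$, sum over $P\in\mathcal P$, and move every term except $F(\varnothing)$ to the right. For $k\ge1$, the resulting coefficient of $g(P)F(P)$ is
\[
 x_{v_k}-\frac1{g(v_{k-1},v_k)}-\sum_{w:\,Pw\in\mathcal P}g(v_k,w).
\]
For $k=0$, it is $x_v+1_{v\notin L}\,m_v^\eps-\sum_{w:\,Pw\in\mathcal P}g(v,w)$.

Call $(P,w)$ a \emph{blocked step} if $P\in\mathcal P$, $w\sim v_k$, $Pw\notin\mathcal P$, and $w\ne v_{k-1}$. The last condition is void when $k=0$. All $F(P)$ with $P\in\mathcal P$ are positive, so~\eqref{eq:weights} yields
\begin{equation}\label{eq:paths}
\begin{aligned}
 Z(K,L)\ge{}&(\gamma_v^{-1}+1_{v\notin L}\,m_v^\eps)Z(K-v,L)\\
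 &+\sum_{(P,w)\text{ blocked}}g(Pw)F(P)-\sum_{P\in\mathcal P}g(P)B(P).
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{Step 3: cancellation of the cycle terms.}
In a blocked step $(P,w)$, either $w\notin K$, or $w$ lies on $P$ and the step closes a cycle. Call the step \emph{free} if $w\notin K$ or if the closed cycle is not contained in $L$.

Take a path $P=(v_0,\ldots,v_k)$ and a cycle $C$ occurring in $B(P)$. Let $P'$ be $P$ followed by the other vertices of $C$, in their cyclic order. The map $(P,C)\mapsto(P',v_k)$ is a bijection onto the blocked steps that are not free, and $g(P'v_k)=g(P)g(C)$. The two corresponding terms of~\eqref{eq:paths} add up to
\[
 g(P)\bigl[g(C)\,Z(K-P',L)-Z(K-P',L-C)\bigr].
\]
The cycle $C$ is contained in $L$ and is disjoint from $K-P'$. Hence the bracket is nonnegative by (c), applied to $Z^{-\eps}(L,K-P')$, whose size is less than $N$. We conclude that
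\begin{equation}\label{eq:key}
 Z(K,L)\ge(\gamma_v^{-1}+1_{v\notin L}\,m_v^\eps)Z(K-v,L)
 +\sum_{(P,w)\text{ free}}g(Pw)\,Z(K-P,L).
\end{equation}
This proves (b) at size $N$, and it proves (a) when $K\ne\varnothing$. If $K=\varnothing$, then (a) follows from $Z^\eps(\varnothing,L)=Z^{-\eps}(L,\varnothing)$.

\smallskip
\noindent\emph{Step 4: deletion of a cycle.}
Let $(K,L)$ have size $N$, and let $C=(w_0,\ldots,w_{\ell-1})$ be as in (c). Set $w_\ell=w_0$ and
\[
 g_j=g(w_{j-1},w_j),\qquad t_j=g_j\,g(w_j,w_{j-1}),\qquad
 F_j=Z(K\setminus\{w_0,\ldots,w_{j-1}\},L).
\]
Here $1\le j\le\ell$, and $F_0=Z(K,L)$. We must prove $F_\ell\le g(C)F_0$.

For $1\le j\le\ell-1$, apply~\eqref{eq:key} to $K\setminus\{w_0,\ldots,w_{j-1}\}$ at $w_j$. The steps $((w_j),w_{j-1})$ and $((w_j,\ldots,w_{\ell-1}),w_0)$ are free. They are distinct even when $j=\ell-1$, since $\ell\ge3$. Keeping only these steps and using~\eqref{eq:weights}, we get
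\[
 F_j\ge\frac{F_{j+1}}{g_j}+g_{j+1}\cdots g_\ell\,F_\ell .
\]
Iteration gives
\begin{equation}\label{eq:F1}
 F_1\ge F_\ell\sum_{j=1}^{\ell}\frac{g_{j+1}\cdots g_\ell}{g_1\cdots g_{j-1}} .
\end{equation}
Now apply~\eqref{eq:key} to $K$ at $w_0$. The step that closes $C$ is free, because $C$ is not contained in $L$. Therefore
\begin{equation}\label{eq:F0}
 F_0\ge F_1/\gamma_{w_0}+g(C)F_\ell .
\end{equation}

The first relation in~\eqref{eq:weights}, used for both orientations of an edge, shows that
\[
 \frac{g_j}{\gamma_{w_j}}=1-t_j=\frac{g(w_j,w_{j-1})}{\gamma_{w_{j-1}}},
 \qquad\text{and hence}\qquad
 g_j^2=t_j\,\frac{\gamma_{w_j}}{\gamma_{w_{j-1}}}.
\]
It follows that $g(C)^2=t_1\cdots t_\ell$ and
\[
 \frac{g(C)}{\gamma_{w_0}}\cdot\frac{g_{j+1}\cdots g_\ell}{g_1\cdots g_{j-1}}
 =\frac{g_j(g_{j+1}\cdots g_\ell)^2}{\gamma_{w_0}}
 =(1-t_j)\,t_{j+1}\cdots t_\ell .
\]
Combining this with~\eqref{eq:F1} and~\eqref{eq:F0} produces a telescoping sum:
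\[
 g(C)F_0\ge F_\ell\left(\sum_{j=1}^\ell(1-t_j)\,t_{j+1}\cdots t_\ell+t_1\cdots t_\ell\right)=F_\ell .
\]
This is (c), and the induction is finished.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:mean} and~\ref{thm:cactus}}
\begin{proof}
Fix $x>\rho(G)$, take the weights of Lemma~\ref{lem:weights}, and set all $Y_v^\eps$ to zero. Theorem~\ref{thm:mean} follows from Lemma~\ref{lem:mean} and Proposition~\ref{prop:positive}(a). For its last assertion, note that $\E\det(x^2\I-\A_\sigma^2)$ is even in $x$.

If $G$ is a cactus, Lemma~\ref{lem:cactus} and Proposition~\ref{prop:positive}(a) give $\E[\widehat D_V^+\widehat D_V^-]>0$. Some labelling therefore makes both $x\I-\A_\sigma$ and $x\I+\A_\sigma$ positive definite. There are finitely many labellings, so letting $x$ decrease to $\rho(G)$ gives one with $\norm{\A_\sigma}\le\rho(G)$.

For a finite cactus of maximum degree at most $\Delta$, apply this to each component. For a countable one, choose such labellings along an exhaustion by finite induced subgraphs, and pass to a subsequence on which each edge label is eventually constant. The limit satisfies $|\mathbf f^*\A_\sigma\mathbf f|\le2\sqrt{\Delta-1}\,\norm{\mathbf f}^2$ for every finitely supported $\mathbf f$, which proves the bound.
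\end{proof}

\subsection{Proof of Theorem~\ref{thm:sparse}}
\begin{proof}
We may assume that $G$ is connected. Let $u,\gamma$ be as in~\eqref{eq:u}, and put $x=2/u$. The components left after deleting the bridges are the nodes of a tree. We root this tree and work from the leaves upward.

\smallskip
\noindent\emph{Step 1: the invariant.}
For a nonroot component $B$, let $r\in B$ be the endpoint of the bridge to its parent. Let $V_B$ be the set of vertices of $B$ and of all its descendants. For a labelling $\sigma$ of $G[V_B]$, put
\[
 \mathbf N_B^\eps=x\I-\eps\A_\sigma[V_B]-u\,\mathbf e_r\mathbf e_r^{\mathsf T},
\]
where $\mathbf e_r$ is the coordinate vector of $r$. Consider the labellings for which both $\mathbf N_B^\eps$ are positive definite and both numbers $R^\eps=((\mathbf N_B^\eps)^{-1})_{rr}$ are at most $3u$. Let $S_B$ be the set of resulting pairs $(R^+,R^-)$. We claim that $S_B$ is sufficient.

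For these labellings, $x\I-\eps\A_\sigma[V_B]$ is also positive definite. By the Sherman--Morrison formula, the $(r,r)$ entry of its inverse is $R^\eps/(1+uR^\eps)$.

\smallskip
\noindent\emph{Step 2: elimination of the descendants.}
Suppose that the claim holds for the children of $B$. At each $v\in B$, apply Lemma~\ref{lem:coupling} to the sets belonging to the children attached at $v$. Do this independently for different $v$, and realize each chosen point by a fixed labelling of the corresponding subgraph. Label the bridges to the children by $1$, and give $G[B]$ an independent random labelling.

The Schur complement of $\mathbf N_B^\eps$ onto $B$ is now the matrix $\Q_B^\eps$ of~\eqref{eq:Q}. The pairs $(Y_v^+,Y_v^-)$ are supplied by Lemma~\ref{lem:coupling}, and $x_v=x-ub_v$, where $b_v$ is the number of bridges at $v$. By~\eqref{eq:u},
\[
 x_v\ge\gamma^{-1}+u\deg_{G[B]}(v).
\]
Thus these $x_v$, together with $\gamma_v=\gamma$ and $g\equiv u$, form a weight system on $G[B]$.

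\smallskip
\noindent\emph{Step 3: positivity and averaging.}
The hypothesis and the triangle inequality give $\norm{\A_\sigma[B]}\le1/(4u)$. Also $Y_v^\eps\le1/(4u)$. Hence every outcome satisfies
\begin{equation}\label{eq:dominant}
 \Q_B^\eps\succeq\Bigl(\frac1u-u-\frac1{2u}\Bigr)\I\succeq\frac1{3u}\,\I .
\end{equation}
It follows that $\mathbf N_B^\eps\succ0$ and $R^\eps=D_{B-r}^\eps/D_B^\eps\le3u$, so every outcome gives a point of $S_B$.

Reweight the outcomes by the positive factor $D_B^+D_B^-$. By Lemma~\ref{lem:mean} and Proposition~\ref{prop:positive}(b), the new mean of $R^\eps$ is
\[
 \frac{Z^\eps(B-r,B)}{Z^\eps(B,B)}\le\gamma\qquad(\eps=\pm1).
\]
Thus $S_B$ is sufficient, and the claim follows by induction.

Finally, perform Step~2 for the root component, with $x\I-\eps\A_\sigma$ in place of $\mathbf N_B^\eps$. Inequality~\eqref{eq:dominant} shows that both matrices are positive definite. Therefore $\norm{\A_\sigma}<x=2\sqrt{\Delta-1}$.
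\end{proof}

\section{Proofs of the auxiliary results}\label{sec:details}

\subsection{Weights from the universal cover}
\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $T$ be the universal cover. The operator $x\I-\A_T$ and its restrictions to subtrees are positive and invertible. Let $\gamma_w$ be the diagonal entry of its inverse at a lift of $w$. Next, delete a lift of the edge $\{v,w\}$ and keep the component containing the endpoint over $w$. Let $g(v,w)$ be the corresponding inverse diagonal entry for that component, at that endpoint.

These numbers are positive and do not depend on the chosen lifts. The Schur complement formula gives
\[
 \frac1{\gamma_w}=x-\sum_{w'\sim w}g(w,w'),\qquad
 \frac1{g(v,w)}=x-\sum_{w'\sim w,\ w'\ne v}g(w,w'),
\]
and~\eqref{eq:weights} follows.
\end{proof}

\subsection{The recurrence for expected determinants}
\begin{proof}[Proof of Lemma~\ref{lem:mean}]
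Group the permutations in the determinant according to their orbit through $v$. This gives
\begin{equation}\label{eq:expand}
 D_K^\eps=(x_v-Y_v^\eps)D_{K-v}^\eps-\sum_{w\in K,\ w\sim v}D_{K-v-w}^\eps
 -\sum_{C\in\mathcal C_v(K)}\eps^{|C|}\sigma(C)D_{K-C}^\eps .
\end{equation}
We multiply by $D_L^{-\eps}$ and take expectations. Let $m_v^\eps=-\E Y_v^\eps$ and $c_v=\Cov(Y_v^+,Y_v^-)$.

\smallskip
\noindent\emph{The diagonal term.}
The factor $D_{K-v}^\eps$ does not involve $(Y_v^+,Y_v^-)$. If $v\in L$, then $D_L^{-\eps}$ is affine in $Y_v^{-\eps}$ with slope $-D_{L-v}^{-\eps}$. Otherwise it does not involve this variable. The first term of~\eqref{eq:expand} therefore contributes
\[
 (x_v+m_v^\eps)Z^\eps(K-v,L)+1_{v\in L}\,c_v\,Z^\eps(K-v,L-v).
\]

\smallskip
\noindent\emph{The cycle terms.}
Fix $C$ and average first over the labels of its edges. These do not occur in $D_{K-C}^\eps$. Let $(a,b)$ be an oriented edge of $C$. In a permutation term of $D_L^{-\eps}$, the variable $\sigma(a,b)$ has exponent $-1$, $0$, or $1$. After multiplication by $\sigma(C)$, the exponent is $0$, $1$, or $2$.

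We have $\E\sigma(a,b)=\E\sigma(a,b)^2=0$. So a term survives only if its permutation contains the reverse of $C$ as an orbit, which requires $C$ to be contained in $L$. In that case, the average of $\sigma(C)D_L^{-\eps}$ is $-(-\eps)^{|C|}D_{L-C}^{-\eps}$. The cycle terms thus contribute
\[
 \sum_{C\in\mathcal C_v(K\cap L)}(-1)^{|C|}Z^\eps(K-C,L-C).
\]
Inequality~\eqref{eq:rec} follows with $\theta_v=\max\{-c_v,0\}$, and~\eqref{eq:theta} follows from~\eqref{eq:balanced}.
\end{proof}

\subsection{The recurrence for restricted determinants}
\begin{proof}[Proof of Lemma~\ref{lem:cactus}]
We verify~\eqref{eq:rec} with $m_v^\eps=\theta_v=0$. Let $\chi$ be the indicator of $\Q_{K-v}^\eps\succ0$. The Schur complement criterion gives
\begin{equation}\label{eq:schur}
 \widehat D_K^\eps=\chi\max\{D_K^\eps,0\}\ge\chi D_K^\eps .
\end{equation}
For $K'\subseteq K-v$, we have $0\le\chi D_{K'}^\eps\le\widehat D_{K'}^\eps$. Hence~\eqref{eq:expand} implies
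\[
 \widehat D_K^\eps\ge x_v\widehat D_{K-v}^\eps-\sum_{w\in K,\ w\sim v}\widehat D_{K-v-w}^\eps
 -\sum_{C\in\mathcal C_v(K)}\eps^{|C|}\sigma(C)\,\chi D_{K-C}^\eps .
\]
Multiply by $\widehat D_L^{-\eps}\ge0$ and take expectations.

For each $C$, choose an edge $e$ of $C$ incident to $v$, and let $\E_e$ denote the average over its label. The factor $\chi D_{K-C}^\eps$ does not depend on that label. It is therefore enough to prove
\begin{equation}\label{eq:fourier}
 \bigl|\E_e[\sigma(C)\widehat D_L^{-\eps}]\bigr|\le1_{C\subseteq L}\,\widehat D_{L-C}^{-\eps}.
\end{equation}
Since $G$ is a cactus, $C$ and its reverse are the only cycles through $e$.

Suppose first that $C$ is not contained in $L$. Then $e$ is either absent from $G[L]$ or is a bridge of $G[L]$. Changing its label conjugates $\Q_L^{-\eps}$ by a diagonal unitary matrix, so $\widehat D_L^{-\eps}$ does not change. The left side of~\eqref{eq:fourier} is then zero.

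Now suppose that $C$ is contained in $L$. We may assume $\Q_{L-v}^{-\eps}\succ0$, since this condition does not involve $e$ and the left side vanishes without it. Let $\tau=\sigma(C)$, which is uniform on $\{1,\omega,\omega^2\}$. By~\eqref{eq:expand} and~\eqref{eq:schur},
\[
 \widehat D_L^{-\eps}=h(\tau):=\max\{\alpha+2\beta\operatorname{Re}\tau,\,0\},
 \qquad |\beta|=\widehat D_{L-C}^{-\eps},
\]
where the real numbers $\alpha$ and $\beta$ do not depend on the label of $e$. Since $h(\omega)=h(\omega^2)$ and $|h(1)-h(\omega)|\le3|\beta|$, we obtain
\[
 |\E_e[\tau h(\tau)]|=\tfrac13|h(1)-h(\omega)|\le|\beta|.
\]
This proves~\eqref{eq:fourier}.
\end{proof}

\subsection{The bounded coupling}
\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
We first choose a law on each $S_i$ and then couple these laws.

\smallskip
\noindent\emph{The marginal laws.}
Among the points of the convex hull of $S_i$ with both coordinates at most $\gamma$, take one with the least coordinate sum. No other point of the hull is coordinatewise at most this point. It is therefore a vertex of the hull, or lies on an edge of negative slope. We obtain a random point $(R^+,R^-)$ supported on at most two points of $S_i$, with oppositely ordered coordinates and with $\E R^\eps\le\gamma$. In particular, $\Cov(R^+,R^-)\le0$.

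Reweight this law by $(1+uR^+)(1+uR^-)$, and put $y^\eps=R^\eps/(1+uR^\eps)-u$. By~\eqref{eq:u},
\[
 y^\eps=\frac{(1-u^2)(R^\eps-\gamma)}{1+uR^\eps},\qquad
 \frac1\gamma-y^\eps=\frac1{u(1+uR^\eps)}.
\]
The new means of $y^\eps$ and of $y^\eps(\gamma^{-1}-y^{-\eps})$ are thus positive multiples of the old expectations
\[
 \E[(R^\eps-\gamma)(1+uR^{-\eps})]\le0
 \qquad\text{and}\qquad \E[R^\eps-\gamma]\le0 .
\]
So $(y^+,y^-)$ is $\gamma$-balanced under the new law.

The map $R\mapsto R/(1+uR)$ is increasing and sends $(0,3u]$ into $(0,3u]$. Restoring the index $i$, we can write
\[
 y_i^\eps=-m_i^\eps+\eps\,d_i^\eps(\xi_i-p_i),\qquad m_i^\eps\ge0,\quad 0\le d_i^\eps\le3u,
\]
where $\xi_i\in\{0,1\}$ selects the point of $S_i$ and has mean $p_i$.

\smallskip
\noindent\emph{The coupling.}
Divide $[0,3u]^2$ into $576$ squares of side $u/8$, and group the indices by the square containing $(d_i^+,d_i^-)$. Independently in each group $J$, use the following pivotal sampling procedure~\cite{DT98,Sri01}.

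Start from $(p_i)_{i\in J}$. While two coordinates are fractional, move them at random to one of the two endpoints of the segment in $[0,1]^2$ on which their sum is fixed. Choose the probabilities so that their means are preserved. Round a last fractional coordinate, if there is one, again preserving its mean.

In each move, the expected product of the two moving coordinates does not increase, by concavity. The expected product of any other two distinct coordinates is unchanged. The resulting variables therefore satisfy
\[
 \E\xi_i=p_i,\qquad \Cov(\xi_i,\xi_j)\le0\quad(i\ne j),\qquad
 \Bigl|\sum_{i\in J}(\xi_i-p_i)\Bigr|\le1 .
\]

\smallskip
\noindent\emph{The two conclusions.}
Let $m^\eps=\sum_im_i^\eps=-\E Y^\eps\ge0$. Then
\[
\begin{aligned}
 -\Cov(Y^+,Y^-)&=\sum_{i,j}d_i^+d_j^-\Cov(\xi_i,\xi_j)
 \le-\sum_i\Cov(y_i^+,y_i^-)\\
 &\le\sum_im_i^\eps(\gamma^{-1}+m_i^{-\eps})
 \le m^\eps(\gamma^{-1}+m^{-\eps}).
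\end{aligned}
\]
Hence $(Y^+,Y^-)$ is $\gamma$-balanced.

In each group $J$, we have $|\sum_{i\in J}d_i^\eps(\xi_i-p_i)|\le3u+|J|u/8$. Summing over the groups and using $\Delta u=1/u+u$ gives
\[
 Y^\eps\le1728u+\frac{\Delta u}8=\frac1{8u}+\frac{13825\,u}8\le\frac1{4u},
\]
because $u^{-2}=\Delta-1\ge13825$.
\end{proof}

\section{Conclusion}\label{sec:conc}

For cube roots of unity, the correlation between the two ends of the spectrum costs nothing in expectation, on any graph. The cycle loss fits within the gain from closing the same cycle in Step~3 of Proposition~\ref{prop:positive}. This uses $\E\sigma(v,w)^2=0$. For signs, a cycle in one determinant correlates with both of its orientations in the other, which doubles that loss.

The remaining obstacle to Question~\ref{que:main} is the passage from an expectation to a single labelling. A positive determinant only says that the number of negative eigenvalues is even. Interlacing does not apply directly: for a $4$-cycle with matching polynomial $\mu$, the polynomial $\E\det(x^2\I-\A_\sigma^2)$ equals $\mu(x)^2+2$, which has no real roots.

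We overcame this obstacle in two ways. On a cactus, restricting to positive definite matrices preserves~\eqref{eq:rec}. In Theorem~\ref{thm:sparse}, the coupling makes every matrix positive definite. For a general graph, the restriction couples overlapping cycles, and we have no substitute for~\eqref{eq:fourier}. An estimate for the summed cycle terms that recovers~\eqref{eq:key} would answer Question~\ref{que:main} affirmatively.

\end{document}
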